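# Cosmetic crossings on genus one knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the cosmetic crossing conjecture, and its extension to twists of every order, for all genus one knots in the three-sphere. The case that remained open is that of trivial Alexander polynomial. The proof combines cut-and-paste arguments for Seifert surfaces with a theorem on Dehn twists that extend over a three-manifold. We also obtain a partial result in every genus.

## 1 Introduction

Let $K$ be an oriented knot in $S^3$. A *crossing circle* for $K$ is the boundary $L$ of a disk which $K$ crosses twice, in opposite directions. Let $K_n$ be the image of $K$ after $-1/n$ surgery on $L$. For $n\neq0$, the passage from $K$ to $K_n$ is a *generalized crossing change*; it is an ordinary crossing change when $n=\pm1$. It is *nugatory* if $L$ bounds a disk disjoint from $K$. It is *cosmetic* if it is not nugatory and yet $K_n$ is isotopic to $K$ as an oriented knot.

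Orientations matter here. One crossing change turns the genus one pretzel knot $P(3,1,-3)$ into its mirror image $P(3,-1,-3)$. No cosmetic example is known, however. For $n=\pm1$, the following is Problem 1.58 in Kirby's list, due to X-S Lin.

**Conjecture 1.1** (Cosmetic Crossing Conjecture [14]) *No knot in $S^3$ admits a cosmetic generalized crossing change.*

This is a question about cosmetic surgery, since a counterexample would give a truly cosmetic surgery on $L$, viewed as a knot in the exterior of $K$. For surgeries on knots in $S^3$, Wang [26] excluded truly cosmetic pairs in genus one. After work of Ni and Wu [18], Hanselman [8], and Daemi, Lidman and Miller Eismeier [5], a proof for all knots in $S^3$ has been announced [19]. These results do not apply to surgery inside a knot exterior.

Conjecture 1.1 is known for the unknot (Scharlemann and Thompson [21]), two-bridge knots (Torisu [24]) and fibred knots (Kalfagianni [12]). Extending work of Lidman and Moore [16], Lee [15] recently proved it for knots whose branched double cover is an $L$–space.

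The study of the genus one case was begun by Balm, Friedl, Kalfagianni and Powell [1]. They showed that a genus one knot with a cosmetic crossing is algebraically slice, and that its Alexander polynomial is trivial if its minimal genus Seifert surface is unique. The best general result so far is the following. Ito proved it for $n=\pm1$, and for all $n$ it follows from Lee's work on correction terms (see Lemma 2.3).

**Theorem 1.2** (Ito [10], Lee [15]) *A genus one knot that admits a cosmetic generalized crossing change has trivial Alexander polynomial.*

When the Alexander polynomial is trivial, the branched double cover is a homology sphere and the homological obstructions vanish. Only special families, such as certain Whitehead doubles [1; 2], had been treated. Our main result settles genus one completely.

**Theorem 1.3** *Let $K\subset S^3$ be an oriented knot of genus one, $L$ a crossing circle for $K$, and $n\neq0$. Then $K_n$ is isotopic to $K$ if and only if $L$ bounds a disk disjoint from $K$.*

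Conjecture 1.1 remains open in higher genus. There we prove the following.

**Theorem 1.4** *Let $K\subset S^3$ be a knot of any genus with a unique minimal genus Seifert surface. If the exterior of this surface contains no essential disk, annulus or torus, then $K$ admits no cosmetic generalized crossing change.*

The proof of Theorem 1.3 uses the rigidity that comes with a trivial Alexander polynomial. By Gabai's work, $K_n$ bounds a surface $F_n$ obtained by twisting a band of a genus one Seifert surface $F$ of $K$. Suppose that an isotopy from $K$ to $K_n$ carries $F$ to $F_n$. The Seifert form, being degenerate, then determines the induced map on the boundary of the exterior of $F$. Its square is a product of twists along three disjoint curves, and a theorem of McCullough shows that this product cannot extend over the exterior.

The main difficulty is that $K$ may have many Seifert surfaces, some of which are destroyed or created by the twist. We show that these extra surfaces are very restricted. This lets us reduce to hyperbolic knots, and then characterize $F$ without reference to $L$.

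Section 2 sets up band twisting and collects the results we quote. Section 3 compares the Seifert surfaces of $K$ and $K_n$. Section 4 contains the proofs of Theorems 1.3 and 1.4.

## 2 Preliminaries on crossing changes

### 2.1 Twisting a band

**Theorem 2.1** (Gabai [6, Corollary 2.4]; see [13; 1; 2]) *Suppose that $L$ bounds no disk disjoint from $K$, and that $K$ and $K_n$ have the same genus for some $n\neq0$. Then $K$ has a minimal genus Seifert surface $F$ disjoint from $L$.*

After shrinking the crossing disk, we may assume that it meets $F$ in a single arc $a$. This arc is essential in $F$, for otherwise the change would be nugatory.

Let $H$ be a neighborhood of $F$, written as $F\times[-1,1]$ with the segments over $\partial F$ collapsed to points. Put
$$E=S^3-\operatorname{int}H,\qquad \Sigma=\partial H=\partial E,\qquad c=\partial(a\times[-1,1])\subset\Sigma .$$
The manifold $E$ is irreducible. Let $\tau$ be the twist of $H$ along the disk $a\times[-1,1]$, with its direction chosen so that $F_j=\tau^j(F)$ is a Seifert surface for $K_j$. Thus all the knots $K_j=\partial F_j$ lie on $\Sigma$, and all the surfaces $F_j$ have exterior $E$.

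The curve $K_j$ cuts $\Sigma$ into two copies $R_j^+$ and $R_j^-$ of $F_j$. For a curve $z\subset F_j$, we write $z^\pm$ for its copy in $R_j^\pm$. Let $V_j(z,z')=\operatorname{lk}(z^+,z')$ be the Seifert form of $F_j$, regarded as a form on $H_1(F)$ by means of $\tau^j$.

Call $(F,a,n)$ a *cosmetic triple* if $F$ is a genus one Seifert surface of a nontrivial knot, $a$ is an essential arc in $F$, $n\neq0$, and $K_n$ is isotopic to $K_0$ as an oriented knot. By Theorem 2.1, Theorem 1.3 follows once we show that there is no cosmetic triple. Note that the genus one Seifert surfaces of a nontrivial knot are incompressible.

### 2.2 The Seifert form

**Theorem 2.2** (Lee [15, Theorem 1.7]) *If a generalized crossing change preserves the oriented homeomorphism type of the branched double cover, then the crossing arc $a$ lifts to a nullhomologous knot in that cover.*

When $F$ has genus one, let $y\subset F$ be the nonseparating curve disjoint from $a$. The curves $y^\pm$ are disjoint from $c$, and lie in $R_j^\pm$ for every $j$.

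**Lemma 2.3** *Let $(F,a,n)$ be a cosmetic triple. After reversing the orientation of $F$ if necessary, the following hold.*

1. *$V_0\neq V_n$, and $y$ spans the right kernel of both forms.*
2. *In $H_1(E)$ we have $[y^-]=0$ and $[y^+]=\pm[c]\neq0$.*
3. *For every curve $u\subset F_j$ we have $\operatorname{lk}(u^-,y)=\pm\,u\cdot y$.*

**Proof** Let $w\subset F$ cross each of $a$ and $y$ once. In the basis $w,y$, the twist changes only the entry $v=V_0(w,w)$, which becomes $v\pm n$. The determinant of the Seifert form is a coefficient of the Conway polynomial, so it is unchanged. Hence $V_0(y,y)=0$.

Identify $H_1(E)$ with $\mathbb Z^2$ by taking linking numbers with $w$ and $y$. Then $[c]=(\pm1,0)$. The branched double cover is the union of two copies of $E$, and the lift of $a$ is $c$. The first homology of the cover is the quotient of $H_1(E)$ by
$$[w^+]+[w^-]=(2v,d),\qquad [y^+]+[y^-]=(d,0),$$
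where $d=V_0(w,y)+V_0(y,w)$ is odd. Theorem 2.2 gives $d=\pm1$. Since also $V_0(w,y)-V_0(y,w)=\pm1$, we may orient $F$ so that $V_0(w,y)=0$ and $V_0(y,w)=\pm1$. All three statements follow. ∎

From now on, cosmetic triples are oriented as in this lemma.

### 2.3 Homeomorphisms of the exterior

Write $T_z$ for the Dehn twist along a curve $z$, with signs chosen so that $\tau|_\Sigma=T_c$. For a homeomorphism $\psi$ of $F$, let $D\psi$ be the restriction of $\psi\times\mathrm{id}$ to $\Sigma$. Its isotopy class depends only on the isotopy class of $\psi$, where isotopies may move $\partial F$.

**Lemma 2.4** *Let $F$ have any genus. Suppose that an orientation-preserving homeomorphism $f$ of $S^3$ carries $F_0$ to $F_n$ as oriented surfaces. Then there is an orientation-preserving homeomorphism $\psi$ of $F$ such that $V_n(\psi z,\psi z')=V_0(z,z')$ and*
$$\varphi=T_c^{\,n}\circ D\psi$$
*extends over both $H$ and $E$.*

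**Proof** By uniqueness of regular neighborhoods, we may assume that $f(H)=H$. Then $\tau^{-n}f$ preserves $H$, $F$ and the two sides of $F$. It is therefore isotopic to $\psi\times\mathrm{id}$, where $\psi=\tau^{-n}f|_F$. The identity for the Seifert forms holds because $f$ preserves linking numbers. ∎

**Theorem 2.5** (McCullough [17, Theorem 1]) *Let $C_1,\dots,C_k$ be disjoint, essential, pairwise nonisotopic curves in the boundary of a compact orientable three-manifold $M$. Suppose that a product of nonzero powers of the twists $T_{C_1},\dots,T_{C_k}$ extends over $M$. Then each $C_i$ either bounds a disk in $M$, or cobounds an annulus in $M$ with some $C_j$, $j\neq i$.*

## 3 Once-punctured tori in the exterior of a Seifert surface

In this section $(F,a,n)$ is a cosmetic triple and $j\in\{0,n\}$.

A *spanning torus* for $K_j$ is a properly embedded once-punctured torus $S\subset E$ with $\partial S=K_j$. It is a Seifert surface for $K_j$, and it cuts $E$ into two *sides* $Z^\pm$ with $\partial Z^\pm=R_j^\pm\cup S$. We call $S$ *trivial* if it is parallel to $R_j^+$ or $R_j^-$.

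A *$k$–disk* for $S$ is a properly embedded disk in a side $Z^\pm$ whose boundary consists of $k$ essential arcs of $S$ and $k$ essential arcs of $R_j^\pm$, the latter disjoint from $y^\pm$.

**Theorem 3.1** *Let $S_0$ and $S_n$ be spanning tori for $K_0$ and $K_n$. Then either one of them has a $1$–disk, or each of them has a $2$–disk.*

### 3.1 Proof of the theorem

Isotope $K_0$, $K_n$ and $y^\pm$ to geodesics on $\Sigma$. Then $K_0$ and $K_n$ miss $y^\pm$, and meet each other in $|n|\,i(c,K_0)^2=4|n|$ points. There are no bigons, so the arcs of $K_n\cap R_0^\pm$ are essential in $R_0^\pm$. The same holds with $0$ and $n$ exchanged.

Make $S_0$ and $S_n$ transverse. They meet in $2|n|$ arcs and some circles. Both are incompressible and $E$ is irreducible, so we may assume that no circle bounds a disk in either surface.

**Case 1** Some arc is inessential in one of the surfaces, say in $S_n$.

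An outermost such arc cuts off a disk $Q\subset S_n$ lying in one side of $S_0$. Its boundary consists of an essential arc of $R_0^\pm$ and an arc of $S_0$. The latter is essential, for otherwise $R_0^\pm$ would be compressible. So $Q$ is a $1$–disk for $S_0$.

**Case 2** Every arc is essential in both surfaces.

Suppose that no two arcs are parallel in $S_n$. A once-punctured torus contains at most three disjoint nonparallel essential arcs, so there are exactly two. They cut $S_n$ into a single disk. This is impossible, since $S_0$ separates $E$.

Hence two adjacent parallel arcs cut off a rectangle in $S_n$, and this rectangle is a $2$–disk for $S_0$. By symmetry $S_n$ has a $2$–disk too. ∎

### 3.2 The side containing a disk

In this subsection, $Z$ is a side of a spanning torus $S$ which contains a $k$–disk $Q$, with $k=1$ or $2$. Let $R=Z\cap\Sigma$, and write $y$ for the copy of $y$ in $R$. Let $X$ be the component of $Z$ cut along $Q$ that contains $y$.

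**Lemma 3.2** *The boundary of $X$ is a torus. There are a decomposition $\pi_1(Z)=\pi_1(X)*B$ and a simple closed curve $w\subset R$, crossing $y$ once, such that*
$$w=ms,\qquad m\in\pi_1(X),\quad 1\neq s\in B .$$
*Moreover, one of the following holds.*

1. *$k=1$ and $B=\langle s\rangle$.*
2. *$k=2$ and $Q$ cuts $Z$ into $X$ and a manifold $X'$ with torus boundary. Here $B=\pi_1(X')$, and $s$ is the core of the annulus $X'\cap S$, which is nonseparating in $S$.*
3. *$k=2$, $B=\langle t\rangle$ and $s=t^2$. A nonseparating curve of $S$ bounds a Möbius band in $Z$.*

**Proof** All essential arcs of $R$ disjoint from $y$ are parallel. Choose $w$ to cross $y$ and each arc of $Q\cap R$ once. If $k=1$, then $Z$ is $X$ with a one-handle over which $w$ runs once. This gives (1), with $s=w$.

Let $k=2$. Denote the arcs of $Q\cap R$ by $p_1p_1'$ and $p_2p_2'$, with endpoints in the cyclic order $p_1,p_2,p_2',p_1'$ on $\partial R$. They cut $R$ into a rectangle $P$ and an annulus containing $y$. We label so that $P$ meets $\partial R$ in the segments $p_1p_2$ and $p_2'p_1'$. Since $\partial Q$ is connected, there are two possibilities for $Q\cap S$.

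**Case 1** The arcs of $Q\cap S$ join $p_1$ to $p_2$ and $p_2'$ to $p_1'$.

Their endpoints are unlinked, so they are parallel in $S$. They cut $S$ into a rectangle and a nonseparating annulus, and this annulus is adjacent to $P$. Thus $\partial Q$ cuts $\partial Z$ into two punctured tori, one of which is the union of $P$ and this annulus. Closed surfaces in $S^3$ separate, so $Q$ separates $Z$ into $X$ and $X'$. The arc $w\cap P$, closed up across $Q$, is homotopic in $X'$ to the core of the annulus. This gives (2).

**Case 2** The arcs of $Q\cap S$ join $p_1$ to $p_2'$ and $p_2$ to $p_1'$.

Now $Q\cup P$ is a Möbius band with boundary in $S$, and $w$ crosses $Q$ twice in the same direction. So $Q$ is nonseparating, $\pi_1(Z)=\pi_1(X)*\langle t_0\rangle$, and
$$w=g_0t_0g_1t_0g_2,\qquad g_i\in\pi_1(X).$$
Put $t=g_2^{-1}g_1t_0g_2$ and $m=g_0g_1^{-1}g_2$. Then $w=mt^2$. The boundary of the Möbius band is nonzero in $H_1(Z)$, so it is nonseparating in $S$. This gives (3). ∎

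**Corollary 3.3** *A simple closed curve $u\subset R$ with $|u\cdot y|\geq2$ is not a proper power in $\pi_1(Z)$.*

**Proof** The free group $\pi_1(R)=\langle y,w\rangle$ injects into $\pi_1(Z)$, and $u$ is a primitive element of it. In a cyclically reduced primitive word in two generators, each generator occurs with only one sign [4]. Up to conjugation and inversion, we therefore have
$$u=\prod_{i=1}^q y^{e_i}w=\prod_{i=1}^q (y^{e_i}m)\,s,\qquad q=|u\cdot y| .$$
In a free product, a cyclically reduced word with at least two syllables is a proper power only if its cyclic sequence of syllables is periodic.

If $m\notin\langle y\rangle$, the right-hand side is cyclically reduced. Periodicity would make the sequence $(e_i)$ periodic, so $u$ would be a proper power in $\pi_1(R)$.

If $m\in\langle y\rangle$, then $y,s$ is a basis of $\pi_1(R)$. Both letters occur in $u$, because $u\neq s^q$. The syllables are then powers of $y$ and of $s$, and periodicity would again make $u$ a proper power in $\pi_1(R)$.

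Either conclusion contradicts primitivity. ∎

## 4 Cosmetic crossings on genus one knots

Let $G$ be an oriented genus one Seifert surface. We say that $G$ is *cabled on its positive side*, along a nonseparating curve $u$, if there is a solid torus with the following properties. It meets $G$ exactly in an annular neighborhood of $u$, it lies on the positive side of this annulus, and $u$ winds $p\geq2$ times around it. The negative side is treated likewise. Orientation-preserving homeomorphisms of $S^3$ preserve these notions.

We record two facts.

**(a)** A $(p,q)$–curve on the boundary of a solid torus in $S^3$ has surface framing $pq$. So a curve with framing zero and nonzero winding number winds exactly once. In particular, the surfaces $F_j$ of a cosmetic triple are not cabled along $y$.

**(b)** Call a side $Z$ of a spanning torus $S$ a *rational product* if $H_*(Z,Z\cap\Sigma;\mathbb Q)=0$. By duality, this is equivalent to $H_*(Z,S;\mathbb Q)=0$. Since $[y^-]=0$ in $H_1(E)$, at most one side of $S$ is a rational product.

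If $F_j$ is cabled on its $\pm$ side, pushing $R_j^\pm$ across the solid torus gives a spanning torus whose side $Z^\pm$ is a rational product but not a product. By (b), this spanning torus is nontrivial.

We first reduce to hyperbolic knots, using the JSJ decomposition of a knot exterior as described in [3]. Its pieces form a tree, whose *root* is the piece adjacent to the knot. Each piece is hyperbolic, a torus knot exterior, a cable space or a composing space. No two composing spaces are adjacent. A *leaf* is a piece other than the root with just one boundary torus, so it is the exterior of a hyperbolic knot or a torus knot.

A genus one knot is neither composite nor a cable of a nontrivial knot. The trefoils are excluded by Lemma 2.3(1). So for a cosmetic triple, the root is hyperbolic.

**Proposition 4.1** *Let $(F,a,n)$ be a cosmetic triple. There is a submanifold $\mathcal X\subset\operatorname{int}E$ which is, up to isotopy, the union of the leaves both for $K_0$ and for $K_n$.*

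**Proof** Let $\mathcal X_j$ be the union of the leaves for $K_j$, isotoped so that $\partial\mathcal X_j$ meets $F_j$ minimally. The curves of intersection are essential in both surfaces. None is parallel to $\partial F_j$, since the root is hyperbolic. So they are parallel nonseparating curves of $F_j$, and $F_j\cap\mathcal X_j$ consists of essential annuli of $\mathcal X_j$. These must be cabling annuli in torus knot exteriors.

There is at most one such annulus. Otherwise, an annulus of $F_j$ between two consecutive ones lies outside $\mathcal X_j$ and is bounded by Seifert fibres of leaves. By minimality it is essential in the complement of $\mathcal X_j$. A piece adjacent to one of these leaves is then Seifert fibred with matching fibres, which cannot happen in a JSJ decomposition.

Suppose first that $F_j$ meets $\mathcal X_j$ for both $j=0$ and $j=n$. The annulus $F_j\cap\mathcal X_j$ cuts a torus knot exterior into two solid tori. So $F_j$ is cabled on both sides along the core $u_j$ of this annulus. The class $[u_j^-]$ is divisible by some $q\geq2$, and Lemma 2.3(3) shows that $q$ divides $u_j\cdot y$. By (a) we have $u_j\cdot y\neq0$. Hence $|u_j\cdot y|\geq2$.

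Let $S_j$ be the spanning torus obtained by pushing $R_j^-$ across its solid torus. Then $u_j^+$ is a proper power in $\pi_1(Z^+)$, and $u_j^-$ is a proper power in $\pi_1(Z^-)$. By Corollary 3.3, neither $S_0$ nor $S_n$ has a $1$–disk or a $2$–disk. This contradicts Theorem 3.1.

By symmetry, we may therefore assume that $\mathcal X_0\subset\operatorname{int}E$. The tori $\partial\mathcal X_0$ are incompressible in $E$. They are also incompressible in the exterior of $K_n$, because $F_n$ is incompressible. An essential torus in a knot exterior is either a JSJ torus or bounds the exterior of a composite knot. So the components of $\mathcal X_0$ are isotopic to leaves for $K_n$, and to distinct ones since they are disjoint. The two knots have the same number of leaves, so we may take $\mathcal X=\mathcal X_0$. ∎

**Proposition 4.2** *If there is a cosmetic triple, then there is one for which $K_0$ is hyperbolic.*

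**Proof** Choose a cosmetic triple for which the exterior of $K_0$ has the fewest JSJ pieces, and suppose that $\mathcal X\neq\emptyset$. Let $f$ be an orientation-preserving homeomorphism of $S^3$ taking $K_0$ to $K_n$ as oriented knots. By Proposition 4.1 and uniqueness of the JSJ decomposition, we may assume that $f(\mathcal X)=\mathcal X$.

Each leaf is a knot exterior, with a meridian $\mu$ and a longitude $\lambda$. Fix a large integer $N$, and replace every leaf by a solid torus with meridian $\lambda+N\mu$. The complement of a leaf in $S^3$ is a solid torus with meridian $\mu$, so each replacement returns $S^3$.

The handlebody $H$ is untouched. The map $f$ preserves the filling slopes, so it extends over the new solid tori. We thus obtain a new cosmetic triple, provided the new knot is nontrivial.

Consider the effect on the other pieces. The fibre of a composing space is the meridian of each adjacent leaf, so filling only reduces the number of its boundary tori. If all $k$ of the pieces below it are leaves, it becomes a solid torus with meridian $\lambda+kN\mu$, which fills the next piece. Every other piece is therefore filled only along slopes $\lambda+kN\mu$ with $k\geq1$.

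For large $N$, a filled cable space is a nontrivial torus knot exterior, and a filled hyperbolic piece is hyperbolic by Thurston's Dehn surgery theorem [23]. In particular the root stays hyperbolic. So the new knot is nontrivial, and its exterior has fewer JSJ pieces. This is a contradiction. ∎

We now turn to hyperbolic knots.

**Lemma 4.3** *Let $(F,a,n)$ be a cosmetic triple with $K_0$ hyperbolic. Let $S$ be a nontrivial spanning torus for $K_0$ or $K_n$ which has a $k$–disk, $k\leq 2$. Then $k=2$, the side $Z^+$ is a rational product, and $S$ is cabled on its negative side.*

**Proof** Use the notation of Lemma 3.2. The manifolds $X$ and $X'$ are bounded by tori. They contain curves that are essential in the knot exterior, so they do not lie in balls. Their interiors miss a Seifert surface, so their boundaries are not peripheral. As the knot is hyperbolic, they are solid tori.

By (a), $y$ generates $\pi_1(X)$. Hence
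$$\pi_1(Z)=\langle y\rangle*\langle g\rangle,\qquad \pi_1(R)=\langle y,g^p\rangle,$$
where $s=g^p$ and $p\geq1$. If $p=1$, then $Z$ is a product $R\times I$ by [9, Theorem 10.2], and $S$ is trivial. So $p\geq2$, and we are in case (2) or (3) of Lemma 3.2. In particular $k=2$.

Suppose that $Z=Z^-$. Since $[y^-]=0$, the class of $w$ in $H_1(E)$ is divisible by $p$. But it has linking number $\pm1$ with $y$, by Lemma 2.3(3). So $Z=Z^+$.

The displayed groups show that $Z^+$ is a rational product. It lies on the negative side of $S$. The solid torus $X'$ in case (2), or a neighborhood of the Möbius band in case (3), shows that $S$ is cabled on that side. ∎

The next lemma uses the familiar intersection pattern of genus one Seifert surfaces; compare Tsutsumi [25] and Sakuma and Shackleton [20]. We need to keep track of sides.

**Lemma 4.4** *Let $G$ and $G'$ be genus one Seifert surfaces of an oriented hyperbolic knot that cannot be made disjoint in the knot exterior. Then either $G$ is cabled on its negative side, or $G$ is cabled on its positive side and $G'$ on its negative side.*

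**Proof** Isotope the surfaces to have disjoint boundaries and to meet minimally. The curves of intersection are essential in both.

By Gabai [7], both surfaces cap off to incompressible tori in the zero surgery. So a curve of intersection that is boundary parallel in one surface is boundary parallel in the other. Such a curve, chosen outermost in $G'$, cuts off annuli from $G$ and $G'$. Their union is boundary parallel, since the knot is hyperbolic, and so the intersection can be reduced. Hence the curves are parallel and nonseparating in both surfaces.

Loops in $G'$ have zero linking number with the knot, so there are at least two curves. Let $A'$ be an annulus component of $G'$ cut along $G$, and let $A\subset G$ be the annulus with the same boundary. There is no Klein bottle in $S^3$, so $A\cup A'$ is a torus. It contains an essential nonperipheral curve, and hence bounds a solid torus $W$ in the knot exterior.

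The pair of pants $G-A$ reaches the knot, so it lies outside $W$. By minimality $A'$ is not parallel to $A$ through $W$. Thus $G$ is cabled on the side on which $A'$ lies.

Consecutive annuli of $G'$ lie on opposite sides of $G$. So if $G$ is not cabled on its negative side, there are exactly two curves of intersection, and $W$ lies on the positive side of $G$. In this case $W\cap G'=A'$, so $W$ also shows that $G'$ is cabled.

Suppose that $W$ lies on the positive side of $G'$. Then the pairs of pants $G-A$ and $G'-A'$ induce opposite orientations on the two curves of intersection, but the same orientation on the knot. They would form a closed nonorientable surface in $S^3$. Hence $W$ lies on the negative side of $G'$. ∎

**Proposition 4.5** *Let $(F,a,n)$ be a cosmetic triple with $K_0$ hyperbolic. Let $f$ be an orientation-preserving homeomorphism of $S^3$ taking $K_0$ to $K_n$ as oriented knots. Then $f(F_0)$ is isotopic to $F_n$ as a Seifert surface of $K_n$.*

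**Proof** Suppose first that $K_j$ has only trivial spanning tori, for some $j\in\{0,n\}$. Then $F_j$ is cabled on neither side. By Lemma 4.4, every genus one Seifert surface of $K_j$ can be made disjoint from $F_j$, and so is isotopic to it. Both knots then have a unique genus one Seifert surface, and we are done.

Suppose now that both knots have nontrivial spanning tori. By Lemma 4.3, none of these has a $1$–disk. By Theorem 3.1, every one of them has a $2$–disk, and so satisfies the conclusion of Lemma 4.3. We claim that, for $j=0,n$,

> $F_j$ is the only genus one Seifert surface of $K_j$, up to isotopy, that is not cabled on its negative side.

If $F_j$ were cabled on its negative side, there would be a nontrivial spanning torus with $Z^-$ a rational product. By Lemma 4.3, $Z^+$ would be a rational product too, contradicting (b).

Let $G'$ be a genus one Seifert surface of $K_j$ not isotopic to $F_j$. If $G'$ can be made disjoint from $F_j$, it is a nontrivial spanning torus, and is cabled on its negative side by Lemma 4.3. Otherwise the same conclusion follows from Lemma 4.4 with $G=F_j$.

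This proves the claim. The property in the claim is preserved by $f$, so the proposition follows. ∎

**Proof of Theorem 1.3** A nugatory change does not alter the knot. For the converse, suppose that there is a cosmetic triple. By Propositions 4.2 and 4.5, we may assume that an orientation-preserving homeomorphism of $S^3$ carries $F_0$ to $F_n$ as oriented surfaces. Let $\psi$ and $\varphi$ be as in Lemma 2.4.

By Lemma 2.3(1), $\psi_*(y)=\pm y$ and $\psi_*\neq\pm\mathrm{id}$. An orientation-preserving homeomorphism of a once-punctured torus is determined, up to isotopy, by its action on homology. So $\psi$ preserves the isotopy class of $a$, and $\psi^2$ is isotopic to a nonzero power of $T_y$. Consequently $D\psi$ commutes with $T_c$, and
$$\varphi^2=T_c^{\,2n}\,T_{y^+}^{\,\ell}\,T_{y^-}^{-\ell}\qquad\text{for some }\ell\neq0 .$$

The curves $c$, $y^+$ and $y^-$ are disjoint, essential and pairwise nonisotopic in $\Sigma$, and $\varphi^2$ extends over $E$. By Theorem 2.5, $y^-$ bounds a disk in $E$, or cobounds an annulus with $c$ or $y^+$. The first is impossible because $F$ is incompressible. The second is impossible by Lemma 2.3(2), because $y^-$ is nullhomologous in $E$ while $c$ and $y^+$ are not. So there is no cosmetic triple. ∎

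For Theorem 1.4 we use Smith's theorem [22]: on a closed surface of genus at least two, a nonempty product of Dehn twists of one sign along essential separating curves is not isotopic to the identity. Restrictions on Dehn twists coming from Lefschetz fibrations were applied to Conjecture 1.1 earlier by Kalfagianni [12].

**Proof of Theorem 1.4** Suppose that $K$ admits a cosmetic generalized crossing change, and take $F$ and $a$ as in Section 2.1. Then $F_n$ is a minimal genus Seifert surface for $K_n$. By uniqueness, Lemma 2.4 applies and gives $\varphi=T_c^{\,n}D\psi$. The mapping class group of $E$ is finite by Johannson [11, Proposition 27.1], so $\varphi^m=1$ for some $m\geq1$.

Let $r$ be the reflection of $\Sigma$ that exchanges $R_0^+$ and $R_0^-$. It commutes with $D\psi$ and conjugates $T_c$ to its inverse. Hence $r\varphi r=T_c^{-2n}\varphi$. Taking $m$–th powers and writing $c_i=\varphi^i(c)$, we get
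$$T_{c_0}^{-2n}\,T_{c_1}^{-2n}\cdots T_{c_{m-1}}^{-2n}=1 .$$

Every $c_i$ bounds a disk in $H$, so these curves have pairwise algebraic intersection number zero. The action of this relation on homology therefore gives $\sum_i(z\cdot c_i)[c_i]=0$ for all $z\in H_1(\Sigma)$. Pairing with $z$ gives $\sum_i(z\cdot c_i)^2=0$, so every $c_i$ is separating. The curves $c_i$ are essential, because $a$ is essential in $F$. This contradicts Smith's theorem. ∎

**Remark** Genus one enters the proof of Theorem 1.3 in two main ways. It forces the parallel arcs and curves used to single out $F$, and it allows the Seifert form to determine $\psi^2$ up to isotopy. In higher genus $\psi$ may be pseudo-Anosov while acting trivially on homology. Even for a unique Seifert surface with handlebody exterior, one would then need a replacement for Theorem 2.5.

The orientation of the knot is also used, to distinguish $y^+$ from $y^-$. We make no claim about twists that turn a noninvertible knot into its reverse.
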